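\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathsf r}
\newcommand{\Le}{\mathsf l}
\newcommand{\M}{\mathsf m}
\newcommand{\Sp}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The number of geodesics in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word in the standard generators of Thompson's group $F$ is a geodesic if no shorter word represents the same element. We describe all geodesics, and give a product formula for the number of those that represent a given element. As a consequence, the number $\Gamma_n$ of geodesics of length $n$ can be computed in polynomial time. The previous method, due to Elder, Fusy and Rechnitzer, takes exponential time. We prove that the growth rate $\mu$ of $\Gamma_n$ can be approximated within $\eps$ in time polynomial in $1/\eps$, and that $2.65<\mu<2.80$. In particular, $\mu$ exceeds the growth rate of $F$. Finally, no context-free language of geodesics represents every element of $F$. This was known for regular languages. We do not obtain a closed form for $\mu$.
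\end{abstract}
\maketitle

\section{Introduction}

\emph{Thompson's group} $F$ is the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and slopes that are powers of $2$. It has two standard generators $x_0$ and $x_1$ (see~\cite{CFP}). The \emph{length} $|g|$ of an element $g$ is the minimal length of a word in $x_0^{\pm1},x_1^{\pm1}$ that represents $g$. A word achieving this minimum is a \emph{geodesic}. Let $N(g)$ be the number of geodesics that represent $g$, and let
$$
\Gamma_n=\sum_{|g|=n}N(g).
$$
This sequence starts with $1,4,12,36,108,324,952,2800$. It is submultiplicative, because a factor of a geodesic is a geodesic. Hence $\Gamma_n^{1/n}$ tends to a limit $\mu\le 3$, the \emph{geodesic growth rate}, and $\Gamma_n\ge\mu^n$.

Lengths in $F$ are well understood. Fordham~\cite{Fordham} found a formula for $|g|$, and other versions are due to Guba~\cite{Guba} and to Belk and Brown~\cite{BB}. Guba also proved that the growth rate $\gamma$ of the number of \emph{elements} of length $n$ is at least $(3+\sqrt5)/2$. Elder, Fusy and Rechnitzer~\cite{EFR} counted elements in polynomial time, and deduced that $\gamma\le 2.62167\ldots$

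Much less is known about geodesics. The algorithm of~\cite{EFR} that counts them has to list them all. It was run up to $n=22$, and gave
\begin{equation}\label{old}
2.61803\ldots\le\mu\le 2.92257\ldots
\end{equation}
To our knowledge these bounds have not been improved, and they do not separate $\mu$ from $\gamma$. In another direction, call a \emph{language of geodesics} any set of geodesics that contains at least one representative of each element. Cleary, Elder and Taback~\cite{CET} proved that neither $F$ nor the lamplighter groups have a regular language of geodesics for their standard generators. They constructed context-free ones for the lamplighter groups, and the case of $F$ has remained undecided.

In this paper we determine $N(g)$ for every $g$. The answer is a product of explicit factors, which are read off a pair of binary forests (Theorem~\ref{thm:formula}). Three results follow from this formula and from the description of geodesics that underlies it.

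\begin{Theorem}\label{thm:poly}
The number $\Gamma_n$ can be computed in time polynomial in $n$.
\end{Theorem}

\begin{Theorem}\label{thm:rate}
For $n\ge2$,
\begin{equation}\label{HW}
\mu^n\le\Gamma_n\le (n+1)^{40\sqrt n}\,\mu^n .
\end{equation}
Consequently, $\mu$ can be computed within $\eps$ in time polynomial in $1/\eps$. Moreover,
\begin{equation}\label{new}
2.65<\mu<2.80,
\end{equation}
so that $\mu>\gamma$.
\end{Theorem}

\begin{Theorem}\label{thm:cf}
The group $F$ has no context-free language of geodesics over $\{x_0^{\pm1},x_1^{\pm1}\}$. In particular, the set of all geodesics is not context-free.
\end{Theorem}

Our starting point is the length formula of Belk and Brown. It leads to a recursive description of geodesics, in which the detours made by a pointer can be placed independently of one another (Section~\ref{sec:formula}). We then sum the product formula with the help of two catalytic parameters, in the sense of Zeilberger~\cite{Zeil} (Section~\ref{sec:count}). Theorems~\ref{thm:rate} and~\ref{thm:cf} are proved in Sections~\ref{sec:rate} and~\ref{sec:cf}, and Section~\ref{sec:final} lists what remains open.

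\section{A product formula for the number of geodesics}\label{sec:formula}

\subsection{Forest diagrams and lengths}
We recall the model of~\cite{BB}. A \emph{forest diagram} consists of a top forest and a bottom forest, which share the same leaves. Each is a bi-infinite sequence of finite binary trees, almost all trivial, one of which is \emph{pointed}. Inner nodes are called \emph{carets}. The diagram is \emph{reduced} if no two leaves are siblings in both forests. Elements of $F$ are in bijection with reduced diagrams, and inversion exchanges the two forests.

Call the pointed tree of the top forest the \emph{current tree}. The generators act by left multiplication as follows.
\begin{itemize}
\item The letters $\R=x_0$ and $\Le=x_0^{-1}$ move the top pointer one tree to the right and to the left, respectively.
\item The letter $\M=x_1$ merges the current tree and the next one under a new top caret. There is one exception: if these trees are two leaves that are siblings in the bottom forest, then $\M$ \emph{cancels} their bottom caret instead.
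\item The letter $\Sp=x_1^{-1}$ removes the root of the current tree, if this tree is non-trivial. Otherwise it splits its leaf in two with a new bottom caret. In both cases the pointer goes to the left part.
\end{itemize}
We write the letters of a word in the order in which they are applied, and we write $g\cdot a$ for $ag$. This reversal affects none of our statements.

The \emph{support} is the shortest interval of leaves that contains the two pointed trees and all non-trivial trees. We number its leaves $0,\ldots,K$. For $1\le j\le K$, \emph{space} $j$ lies between leaves $j-1$ and $j$. In each forest, a space is \emph{exterior} if it separates two trees, and \emph{interior} otherwise. It is \emph{left} if it is exterior and lies to the left of the pointed tree. We give each space $j$ of the support one of six \emph{types}.
\begin{itemize}
\item It is \emph{upper}, \emph{lower} or \emph{double} if it is left in the top forest only, in the bottom forest only, or in both.
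\item Otherwise, it is \emph{active} if leaf $j$ is a left child in at least one forest.
\item Otherwise, it is a \emph{wall} if it is exterior in both forests, and it is \emph{idle} if not.
\end{itemize}
If $j$ is a wall, then leaf $j$ is a trivial unpointed tree in both forests. Hence $j<K$, and space $j+1$ is active or is a wall.

\begin{Proposition}[{\cite[Sec.~4.2]{BB}}]\label{prop:BB}
The length of $g$ is the number of carets in its reduced diagram, plus the number of upper and lower spaces, plus twice the number of double spaces, active spaces and walls.
\end{Proposition}

A letter $a$ is an \emph{ascent} of $g$ if $|g\cdot a|=|g|+1$. The next lemma is a restatement of the local analysis on which Belk and Brown base their formula.

\begin{Lemma}\label{lem:asc}
Let $i$ and $j$ be the spaces just before and just after the current tree. The ascents of $g$ are the following.
\begin{itemize}
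\item[(r1)] $\R$, if $j$ is idle or outside the support. It becomes upper.
\item[(r2)] $\R$, if $j$ is lower and remains in the support. It becomes double.
\item[(l1)] $\Le$, if $i$ is outside the support. It becomes lower.
\item[(l2)] $\Le$, if $i$ is upper and becomes active or a wall.
\item[(m)] $\M$, if it cancels no caret and $j$ is not a wall. Then $j$ keeps its type, or becomes idle if it was outside the support.
\item[(s1)] $\Sp$, if the current tree is trivial. The new space is idle.
\item[(s2)] $\Sp$, if it removes a top caret and the space under it becomes a wall.
\end{itemize}
All other spaces keep their types. In particular, an ascent never changes the type of a wall, of an active space or of a double space.
\end{Lemma}

\begin{proof}
The only leaf that can become, or cease to be, a left child is the first leaf of the current tree. The space before it is left in the top forest, so its type is not affected. Hence only one space matters in each case, and we apply Proposition~\ref{prop:BB}.

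Apart from (r1) and (r2), the letter $\R$ turns an active space or a wall into an upper space, or removes a lower space from the support. This decreases the length by one. Apart from (m), the letter $\M$ either removes a caret and an idle space, or adds a caret and turns a wall into an idle space. This also decreases the length by one. The letters $\Le$ and $\Sp$ are the inverses of $\R$ and $\M$.
\end{proof}

\subsection{A recursive description of geodesics}
A \emph{node} is a leaf, or a caret of either forest. We identify it with the subtree of which it is the root. Let $a_j$ (resp.\ $b_j$) be the number of bottom (resp.\ top) carets whose first leaf is $j$. \emph{Column} $j$ consists of these carets and of leaf $j$. We list first its bottom carets by decreasing size, then the leaf, then its top carets by increasing size. Its $a_j+b_j+1$ nodes then correspond to the $a_j+b_j+1$ positions before, between and after the letters of $\Sp^{a_j}\M^{b_j}$.

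The \emph{border} $\partial_j$ of space $j$ is the set of nodes whose last leaf is $j-1$. We say that leaf $j$ is idle if space $j$ is idle. Let $J$ be the set of active spaces and walls. A \emph{schedule} of $g$ consists of three kinds of choices.

\smallskip\noindent{\bf Bases.} For each $j\in J$ we choose a node of $\partial_j$ that is not an idle leaf, called the \emph{base} of $j$.

\smallskip\noindent{\bf Jumps.} We choose a set of walls, which are said to be \emph{jumped}. We can now define words $P_j$ and $D_j$ by descending induction on $j$. The \emph{program} $P_j$ is obtained from $\Sp^{a_j}\M^{b_j}$ by inserting $D_k$ at the position of the base of $k$, for each $k\in J$ whose base is in column $j$. For $j\in J$, the \emph{detour} $D_j$ is
$$
D_j=\M\,P_j\,\Sp\quad\hbox{if $j$ is a jumped wall},\qquad D_j=\R\,P_j\,\Le\quad\hbox{otherwise}.
$$
Note that $P_j=D_{j+1}$ if $j$ is a wall.

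\smallskip\noindent{\bf Cuts.} For each double space $j$ we choose a factorization $P_j=P_j'P_j''$ that does not cut a detour of the form $\R P_k\Le$. We set $P'_j=P_j$ if $j$ is lower, and $P''_j=P_j$ if $j$ is upper or $j=0$.

\smallskip
Let $c_1>\cdots>c_t$ be the spaces that are left in the bottom forest, and $d_1<\cdots<d_u$ those that are left in the top forest. The \emph{word} of the schedule is
\begin{equation}\label{word}
P'_{c_1}\Le\,P'_{c_2}\Le\cdots P'_{c_t}\Le\ P''_0\ \R P''_{d_1}\,\R P''_{d_2}\cdots\R P''_{d_u}.
\end{equation}

\begin{Proposition}\label{prop:bij}
The map that sends a schedule of $g$ to its word is a bijection onto the set of geodesics that represent $g$.
\end{Proposition}

\begin{proof}
Let $p$ be the first leaf of the current tree, so that~\eqref{word} ends with $P''_p$.

\smallskip
We first take a schedule $\sigma$ of $g$, with word $w$, and an ascent $a$. We construct a schedule $\sigma\cdot a$ of $g\cdot a$ with word $wa$. All earlier choices are kept, and we complete them according to the cases of Lemma~\ref{lem:asc}.
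\begin{itemize}
\item[(r1), (l1)] The leaf that receives the pointer has an empty program, and there is nothing to choose.
\item[(r2)] We cut the program of the new double space at its end.
\item[(l2)] The suffix $\R P_p$ of $w$ becomes the detour $\R P_p\Le$. Its base is the root of the new current tree.
\item[(m), (s1)] Column $p$ gains a last node, which is not a base, and $P''_p$ gains the letter $a$. In case (s1), the former leaf $p$ is now the new bottom caret.
\item[(s2)] Let $k$ be the new wall. In $g$, leaf $k$ is idle, space $k+1$ is in $J$, and $\partial_{k+1}$ consists of leaf $k$ and of the root of the current tree. This root must therefore be the base of $k+1$, and $P_p$ ends with $\M D_{k+1}$. In $g\cdot\Sp$ we base $k+1$ at leaf $k$, we base $k$ at the root of the new current tree, and we declare $k$ jumped. Then $P_p$ ends with $D_k=\M D_{k+1}\Sp$.
\end{itemize}

\smallskip
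Conversely, we show that every schedule of an element $g\ne1$ is of the form $\sigma\cdot a$. Assume first that $P''_p$ is not empty. There are four possibilities for its last letter.
\begin{itemize}
\item It ends a detour $\R P_k\Le$. This detour is based at the root of the current tree, and we undo (l2).
\item It ends a detour $\M P_k\Sp$. This detour is again based at that root, and we undo (s2).
\item It is the last letter of $\Sp^{a_p}\M^{b_p}$, and $b_p>0$. Then the root of the current tree is not a base. Removing this root does not create a wall, since otherwise it would be a base, as we saw in case (s2). We undo (m).
\item It is the last letter of $\Sp^{a_p}\M^{b_p}$, and $b_p=0$. Then leaf $p$ is not a base, and it is the only node of $\partial_{p+1}$. So space $p+1$, which is exterior in the top forest and interior in the bottom one, is idle. Hence leaf $p+1$ is a trivial top tree and is the bottom sibling of leaf $p$. We undo (s1).
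\end{itemize}
Assume now that $P''_p$ is empty and $p>0$. If space $p$ is double, we undo (r2). If it is upper, then $P_p$ is empty, so leaf $p$ is not a left child and is not a base. Applying $\Le$ does not turn space $p$ into a wall: otherwise $p+1$ would be in $J$, with leaf $p$ as its only possible base. Thus space $p$ becomes idle or leaves the support, and we undo (r1).

Finally, assume that $p=0$ and that $P_0$ is empty. Then leaf $0$ is a trivial tree in both forests. If $t>0$ we undo (l1). If $t=0$, then $K=0$, since otherwise space $1$ would be in $J$ and based at leaf $0$. This means that $g=1$.

\smallskip
The proposition follows by induction on $|g|$. The first part shows that every geodesic is the word of a schedule, and the second that the word of every schedule of $g$ is a geodesic for $g$. Two schedules of $g$ with the same word are of the form $\sigma\cdot a$ and $\sigma'\cdot a$, where $\sigma$ and $\sigma'$ have the same word. Hence they coincide.
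\end{proof}

\subsection{The formula}
For $j\in J$, let $\alpha_j$ be the number of nodes of $\partial_j$ that are not idle leaves, and let $\beta_{jk}$ be the number of nodes of $\partial_j$ in column $k$. Let $t_j\ge0$ be the number of consecutive walls $j,j+1,\ldots$, and set $\omega_j=3-2^{1-t_j}$. Thus $\omega_j=1$ when $j$ is active.

\begin{Theorem}\label{thm:formula}
If the reduced diagram of $g$ has $W$ walls, then
\begin{equation}\label{formula}
N(g)=2^{W}\ \prod_{j\in J}\alpha_j\ \prod_{k\ \mathrm{double}}\Big(1+a_k+b_k+\sum_{j\in J}\frac{\beta_{jk}\,\omega_j}{\alpha_j}\Big).
\end{equation}
\end{Theorem}

\noindent{\bf Examples.} The three factors are illustrated by the following elements, for which we list all geodesics.\\
1. One wall: $\R\R\M\Le\Le=\M\R\M\Le\Sp$.\\
2. One active space, with $\alpha_j=3$: $\R\M\Le\Sp\R\Sp\R=\Sp\R\R\M\Le\Sp\R=\Sp\R\Sp\R\R\M\Le$.\\
3. One double space, with $a_k+b_k=1$: $\Le\Le\M\R\M=\M\Le\Le\M\R$.

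\begin{proof}
There are $2^W\prod\alpha_j$ ways to choose the bases and the jumps. Choose them uniformly at random. For a double space $k$, the number of possible cuts is
$$
C_k=1+a_k+b_k+\sum_j\nu_j,
$$
where the sum runs over the spaces $j$ based in column $k$. Here $\nu_j=2+\nu_{j+1}$ if $j$ is a jumped wall, and $\nu_j=1$ otherwise. By induction on $t_j$, the mean of $\nu_j$ is $\omega_j$. Hence the mean of $C_k$ is the factor indexed by $k$ in~\eqref{formula}.

It remains to see that the $C_k$ are independent. If $k$ is double and $\beta_{jk}>0$, then some node spans the leaves $k,\ldots,j-1$. So $k$ is the last space before $j$ that is exterior in both forests. Thus each $j$ contributes to at most one $C_k$. Moreover, only the first wall can contribute, so the jumps affect at most one $C_k$.
\end{proof}

\section{Counting geodesics by their length}\label{sec:count}

We now prove Theorem~\ref{thm:poly}. As in Algorithm~B of~\cite{EFR}, we build diagrams from left to right and remember one integer for each forest. We use a different integer, for which the factors of~\eqref{formula} become local.

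Consider a forest on the leaves $0,\ldots,K$. Set $h_j=0$ if space $j$ is exterior, and also if $j\in\{0,K+1\}$. Otherwise, consider the tree in which $j$ is interior, and let $h_j$ be the number of its maximal subtrees that lie entirely to the left of $j$. Reading the forest in postorder shows that this gives a bijection with sequences such that
$$
h_0=h_{K+1}=0,\qquad 0\le h_{j+1}\le h_j+1 .
$$
Leaf $j$ is a left child if and only if $h_{j+1}=h_j+1$. The number of carets whose last leaf is $j$ is
$$
\rho_j=h_j+1-\max(h_{j+1},1).
$$
We write $h_j,\rho_j$ for the top forest and $h'_j,\rho'_j$ for the bottom forest. A diagram is thus a walk $(h_j,h'_j)$ in the quadrant, together with the positions of the two pointers. Each ingredient of $\Gamma_n$ can be evaluated along this walk.

\smallskip\noindent{\bf Types and length.}
The type of space $j$ depends only on the heights at $j$ and $j+1$, and on two bits that tell which pointers have been passed. We guess it at step $j$ and check it at the next step. In each forest, carets are in bijection with interior spaces. So Proposition~\ref{prop:BB} expresses $|g|$ as a sum of local contributions, one for each space. All of them are positive, and hence $K\le|g|$.

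The diagram is reduced if and only if no leaf that is a left child in both forests is followed by an idle space. The support is $\{0,\ldots,K\}$ if and only if each of the leaves $0$ and $K$ lies in a pointed or non-trivial tree. These conditions are also local.

\smallskip\noindent{\bf The first two factors.}
Each wall contributes a factor $2$, and
$$
\alpha_{j+1}=1+\rho_j+\rho'_j-[\hbox{space $j$ is idle}],
$$
where a bracket equals $1$ if its condition holds and $0$ otherwise.

\smallskip\noindent{\bf The factor of a double space $k$.}
Let $j$ run from $k+1$ to the next index at which both heights vanish. Put $\eta_j=1$ if $h_j\le1$ and $h_i>0$ for all $k<i<j$, and $\eta_j=0$ otherwise. Define $\eta'_j$ in the same way. Then $\eta_j=1$ if and only if some node of the top forest spans exactly the leaves $k,\ldots,j-1$. Therefore
$$
\beta_{jk}=\eta_j+\eta'_j-[j=k+1],\qquad a_k+b_k=\sum_j\big(\eta_j[h_j=1]+\eta'_j[h'_j=1]\big).
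$$
Two more bits suffice to compute $\eta_j$ and $\eta'_j$. The factor of $k$ is thus $1$ plus a sum of terms attached to the spaces $j$. We expand it, and use one bit to record whether a term has already been selected. The terms are local except for $\omega_j$, which differs from $1$ only when $j$ is a wall. As only the first wall can contribute, we guess its value $t_j\le n$ and check it with a counter.

\smallskip
Altogether, $\Gamma_n$ is the total weight of the paths, with at most $n+1$ steps, in an explicit weighted graph. A vertex consists of the two heights, the length accumulated so far, the counter, and a bounded number of bits. There are $O(n^4)$ vertices, and the weights are dyadic rationals with $O(n)$ binary digits. Dynamic programming computes this total weight in polynomial time.\qed

\section{The growth rate}\label{sec:rate}

\subsection{Reduction to rightward geodesics}
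A geodesic is \emph{wall-free} if the element it represents has no wall. This property passes to prefixes by Lemma~\ref{lem:asc}. It passes to inverses, since the definition of a wall is symmetric in the two forests. Hence it passes to all factors. A geodesic is \emph{rightward} if it is wall-free and none of its prefixes has more letters $\Le$ than letters $\R$.

\begin{Lemma}\label{lem:four}
Every geodesic can be written $u_1^{-1}u_2\,u_3^{-1}u_4$, where the $u_i$ are rightward geodesics.
\end{Lemma}

\begin{proof}
Cutting a wall-free geodesic at a point where $\#\R-\#\Le$ is minimal gives a factorization $u_1^{-1}u_2$ with $u_1$ and $u_2$ rightward. So it suffices to cut an arbitrary geodesic $w$ into two wall-free parts.

Assume that $w$ has walls, and let $k$ be the last one. If $j$ is a wall, every space of $J$ to the right of $j$ is based in column $j$ or in a later column whose space is in $J$. Hence $D_j$ contains $D_k$. We cut $w$ after the first letter of $D_k$. Then the detour of every wall starts before the cut and ends after it.

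In the proof of Proposition~\ref{prop:bij}, a wall is created only when the last letter of its detour is read. So the first part is wall-free. Now exchange the two forests, keeping the same bases, jumps and cuts. This gives a schedule of the inverse element, with word $w^{-1}$ and detours $D_j^{-1}$. So the inverse of the second part is wall-free too.
\end{proof}

Rightward geodesics have a simple description. We define \emph{plain programs} and \emph{plain detours} recursively. A plain program is obtained from a word $\Sp^a\M^b$ by inserting at most one plain detour in each of the $a+b+1$ positions. If $a,b>0$, the position between $\Sp^a$ and $\M^b$ must receive one. A plain detour is a word $\R P\Le$, where $P$ is a plain program with $a+b>0$. This grammar is unambiguous, since $\R$ and $\Le$ match like brackets.

We also associate a \emph{stack} with each word. It initially holds infinitely many entries $o$ (open). The letter $\Sp$ pushes an $o$, the letter $\Le$ pushes a $c$ (closed), and the letters $\M$ and $\R$ pop one entry. The word is \emph{admissible} if no letter $\R$ pops a $c$.

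\begin{Lemma}\label{lem:right}
The rightward geodesics are the admissible words of the form $Q_0\,\R Q_1\cdots\R Q_u$, where the $Q_i$ are plain programs.
\end{Lemma}

\begin{proof}
Both sets are closed under taking prefixes. We show that a word $w$ belonging to both has the same one-letter extensions in each. At the same time we prove the following invariant. The entries of the stack correspond to the top trees on the right of the current tree. An entry is $c$ if the space before its tree is active, and $o$ if this space is idle or outside the support.

In particular, a tree entered by $\R$ is a single leaf that is not a left child. Let $Q_u$ be built on $\Sp^a\M^b$. Then the current tree is trivial if and only if $b=0$, and its first leaf is a left child if and only if $a+b>0$. By Lemma~\ref{lem:asc}, the extensions of $w$ into a rightward geodesic are:
\begin{itemize}
\item $\R$, if the top entry is $o$;
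\item $\Sp$, if $b=0$;
\item $\Le$, if $u>0$ and $a+b>0$;
\item $\M$, if it cancels no caret.
\end{itemize}
A cancellation occurs if $w$ ends with $\Sp$. It does not occur after $\M$, because the current tree is then non-trivial. It does not occur after $\R$, or if $w$ is empty, because the current leaf is not a left child. It does not occur after $\Le$, because the first leaf of the next tree is a left child in some forest.

These are exactly the extensions allowed by the grammar and by admissibility. (In the case of $\Le$, the suffix $\R Q_u\Le$ becomes a detour at the end of $Q_{u-1}$. This position is free, since otherwise $\R$ would have popped a $c$.) Each extension preserves the invariant, by Lemma~\ref{lem:asc}.
\end{proof}

\subsection{The speed of convergence}
We prove the upper bound in~\eqref{HW}. The principle is that of Hammersley and Welsh~\cite{HW} for self-avoiding walks: we cut a geodesic into few pieces, each taken from a family whose members can be concatenated.

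The \emph{level} of a word is $\#\Sp+\#\Le-\#\M-\#\R$, the variation of the height of its stack. Fix $n\ge2$ and put $d=\lceil\sqrt n\rceil$. We consider two families of rightward geodesics.

A rightward geodesic is \emph{clean} if its level is minimal among the levels of its prefixes. Its final stack then contains no $c$. By Lemma~\ref{lem:right}, if $f_1,f_2,\ldots$ are clean, then $f_1\R f_2\R\cdots$ is a geodesic. Hence there are at most $\mu^{\ell+1}$ clean words of length $\ell$.

A rightward geodesic is \emph{shallow} if all its prefixes have level at least $-d$, and if it is empty or ends with $\R$ or $\Sp$. It can then be followed by $\Sp$, and it reads at most $d$ entries of the initial stack. By Lemma~\ref{lem:right}, if $f_1,f_2,\ldots$ are shallow, then $\Sp^{d+1}\R f_1\,\Sp^{d+1}\R f_2\cdots$ is a geodesic. Hence there are at most $\mu^{\ell+d+2}$ shallow words of length $\ell$.

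Now let $f$ be a rightward geodesic of length $\ell\le n$. Assume that some prefix has level less than $-d$. Write $f=f_1f'$, where the prefix $f_1$ has minimal level. Then $f_1$ is clean and has length greater than $d$, and all prefixes of $f'$ have non-negative level. Write $f'=f_2^{-1}f''$, cutting at a point where $\#\R-\#\Le$ is minimal. Then $f_2$ and $f''$ are rightward, and $f_2$ is clean. We repeat this operation on $f''$.

After at most $\sqrt n$ rounds, we are left with a rightward geodesic whose prefixes all have level at least $-d$. It is a shallow word followed by a word in $\M$ and $\Le$. The number of words of length $k$ in these two letters is $2^k\le\mu^k$, by~\eqref{old}.

Thus $f$ is determined by at most $2\sqrt n+1$ cutting points and by the corresponding pieces. Since $\mu\le3\le n+1$, the number of such words $f$ is at most
$$
(n+1)^{2\sqrt n+1}\,\mu^{\ell+2\sqrt n+d+2}\le(n+1)^{5\sqrt n+4}\,\mu^{\ell}.
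$$
Lemma~\ref{lem:four} gives $\Gamma_n\le(n+1)^{3}(n+1)^{20\sqrt n+16}\mu^n$, which implies~\eqref{HW}. In particular, $\Gamma_n^{1/n}$ is within $\eps$ of $\mu$ for an explicit $n=O(\eps^{-3})$. By Theorem~\ref{thm:poly}, this number can be computed in time polynomial in $1/\eps$.

\subsection{Numerical bounds}
By Lemma~\ref{lem:four}, the generating function of rightward geodesics has radius of convergence $1/\mu$. To estimate it, we remember only the two top entries $(t_1,t_2)$ of the stack. A pop leads to the state $(t_2,o)$, and a push forgets $t_2$. We give a weight $x$ to each letter, and a weight $\theta$ to each push that forgets a $c$.

When $\theta=1$, some entries $c$ are replaced by $o$, and we count a superset of the rightward geodesics. When $\theta=0$, the state describes the stack exactly, and we count a subset.

After $\R$ or $\M$ the state is of the form $(t,o)$, and after $\Sp$ it is of the form $(o,t)$. In both cases we index it by $t$, with the order $o,c$. Let $E_{ab}$ be the generating function of plain detours that lead from $(o,a)$ to $(c,b)$, and let $e_a=E_{ao}+\theta E_{ac}$. Define
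$$
A=x\begin{pmatrix}1&e_o\\0&1\end{pmatrix},\qquad
B=x\begin{pmatrix}1&e_o\\ \theta&e_c\end{pmatrix},\qquad
C=x\begin{pmatrix}1+E_{oo}&E_{oc}\\1&0\end{pmatrix}.
$$
The matrices $A$ and $B$ count an optional detour followed by a given push ($\Sp$ or $\Le$), starting from $(t,o)$ and from $(o,t)$ respectively. Their columns are indexed by the entry that gets covered. The matrix $C$ counts an optional detour followed by $\M$, starting from $(t,o)$. Plain programs whose last letter is $\Sp$, respectively $\M$, are then counted by
$$
S=A\,(I-B)^{-1},\qquad T=(C+xSE)(I-C)^{-1},
$$
where the inverses stand for geometric series. The term $xSE$ accounts for the compulsory detour between the last $\Sp$ and the first $\M$.

It follows that $E$ is the increasing limit of the iterates, starting from $0$, of the monotone map
$$
\Phi(E)=x\,(SB+TA).
$$
Finally, a plain program followed by $\R$ cannot end with a detour. Such words are counted by
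$$
\Lambda=x\begin{pmatrix}1+T_{oo}+S_{oo}&S_{oc}\\T_{co}+S_{co}&S_{cc}\end{pmatrix}.
$$
If all these matrices are finite, our series converges at $x$ when the spectral radius of $\Lambda$ is less than $1$, and diverges when it is greater than $1$. In the computations below, the matrices $B$ and $C$ have row sums less than $1$, and inequalities between matrices are entrywise.

\smallskip\noindent{\bf The upper bound.}
Take $\theta=1$ and $x=0.358$. At the point
$$
\bar E=\begin{pmatrix}0.243&0.091\\0.183&0.062\end{pmatrix}
$$
one finds, up to an error less than $10^{-4}$,
$$
S\simeq\begin{pmatrix}0.6805&0.2203\\0.2361&0.4234\end{pmatrix},\quad
T\simeq\begin{pmatrix}0.9938&0.0920\\0.7590&0.0418\end{pmatrix},\quad
\Phi(\bar E)\simeq\begin{pmatrix}0.2428&0.0904\\0.1818&0.0612\end{pmatrix}.
$$
Thus $\Phi(\bar E)\le\bar E$, so that $E\le\bar E$ and
$$
\Lambda\le\begin{pmatrix}0.958&0.079\\0.357&0.152\end{pmatrix}.
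$$
Since $0.042\times0.848>0.079\times0.357$, the spectral radius is less than $1$. Therefore $\mu\le1/0.358<2.80$.

\smallskip\noindent{\bf The lower bound.}
Take $\theta=0$ and $x=0.377$. Starting from $0$, applying $\Phi$ four times and rounding down after each step gives
$$
\begin{pmatrix}0.172&0\\0.086&0\end{pmatrix},\quad
\begin{pmatrix}0.209&0.037\\0.099&0.021\end{pmatrix},\quad
\begin{pmatrix}0.222&0.053\\0.103&0.029\end{pmatrix},\quad
\begin{pmatrix}0.227&0.060\\0.105&0.031\end{pmatrix}.
$$
The last matrix is a lower bound on $E$. It gives
$$
\Lambda\ge\begin{pmatrix}0.985&0.053\\0.280&0.147\end{pmatrix}.
$$
Since $0.015\times0.853<0.053\times0.280$, the spectral radius exceeds $1$. Therefore $\mu\ge1/0.377>2.65$.

This proves~\eqref{new}. As $\gamma\le2.62167\ldots$ by~\cite{EFR}, the proof of Theorem~\ref{thm:rate} is complete.\qed

\section{Languages of geodesics}\label{sec:cf}

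To prove Theorem~\ref{thm:cf}, we exhibit elements that have only two geodesics, both of which must satisfy two independent counting constraints. For $X\in\{\R\R\M\Le\Le,\ \M\R\M\Le\Sp\}$ and $n,p,q\ge1$, let
$$
w_X(n,p,q)=\Le\Le\M\R\R\ X\ \Sp^n\,(\R\Sp)^p\ \R\M\Le\ (\M\M\Le)^q .
$$
The element represented by this word does not depend on $X$.

\begin{Lemma}\label{lem:family}
If $w_X(n,p,q)$ is a geodesic, then $q\le p+1$ and $q\le n-2$. For $k\ge1$, the two words $w_X(k+3,k,k)$ are geodesics, and no other geodesic represents the same element.
\end{Lemma}

\begin{proof}
The prefix $\Le\Le\M\R\R X$ is a geodesic. It creates a double space, separated from the current tree by one trivial tree, and a wall just after the current tree. By Lemma~\ref{lem:asc}, no geodesic continuation moves the pointer across either of these spaces, or merges across the wall.

Just before the $i$th factor $\M\M\Le$, there are $p+2-i$ top trees between the double space and the current tree, and $n-i$ between the current tree and the wall. This factor requires at least one tree on the left and two on the right. Taking $i=q$ gives the two inequalities.

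Now let $n=k+3$ and $p=q=k$. After the prefix, every $\R$ crosses an idle space and every $\Sp$ splits a trivial tree. Every $\Le$ leaves a non-trivial tree across an upper space. No $\M$ follows an $\Sp$, so none cancels a caret, and none reaches the wall. Hence all letters are ascents.

We now apply Theorem~\ref{thm:formula} to the resulting element. Consider first the $k+1$ active spaces crossed by the letters $\R$ of $(\R\Sp)^k\R\M\Le$. Each of them follows a leaf that is a right child in neither forest, so its border is a single leaf. The same holds for the only other active space, which follows the wall.

The leaf before the wall was created by the first letter of $\Sp^n$. It is never entered or merged, since $n-i\ge3$ for all $i\le k$. So the border of the wall consists of this idle leaf and of its parent in the bottom forest. Thus $\alpha_j=1$ for all $j\in J$.

Finally, the column of the double space is a single leaf, followed by an upper space, so its factor in~\eqref{formula} is $1$. There is one wall, and the number of geodesics is $2$.
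\end{proof}

\noindent\emph{Proof of Theorem~{\rm\ref{thm:cf}}.}
Assume that $\mathcal L$ is a context-free language of geodesics, and let
$$
\mathcal K=\{a^nb^pc^q:\ n,p,q\ge1,\ w_X(n,p,q)\in\mathcal L\hbox{ for at least one }X\}.
$$
This language is context-free. Indeed, it is obtained from $\mathcal L$ by inverse morphisms, intersections with regular languages, the erasure of markers standing for the fixed factors, and a union.

By Lemma~\ref{lem:family}, $\mathcal K$ contains $a^{k+3}b^kc^k$ for every $k\ge1$. Take $k$ large, and mark the letters $c$. By Ogden's lemma~\cite{Ogden}, this word has a factorization $z_1vz_2v'z_3$ such that $vv'$ contains a marked letter and $z_1v^iz_2v'^{\,i}z_3\in\mathcal K$ for all $i$.

Since $\mathcal K\subset a^*b^*c^*$, each of $v$ and $v'$ is a power of a single letter. As $i$ grows, $q$ tends to infinity while at least one of $n$ and $p$ stays fixed. This contradicts Lemma~\ref{lem:family}.\qed

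\section{Final comments}\label{sec:final}

\noindent{\bf The exact value of $\mu$.}
Theorem~\ref{thm:rate} determines $\mu$ effectively, but not in closed form. The walks of Section~\ref{sec:count} interact with both axes of the quadrant, and we have not solved their recurrence. We do not know whether $\mu$ is algebraic, whether $\Gamma_n/\mu^n$ converges, or whether the series $\sum\Gamma_nx^n$ is rational. Theorem~\ref{thm:cf} does not decide the last question.

\medskip
\noindent{\bf Sharper bounds.}
We have kept the proof of~\eqref{new} small enough to be checked by hand. Remembering $k$ entries of the stack gives a system of the same form, with matrices of size $2^{k-1}$, and bounds that are at least as good. We have not run these larger systems, nor implemented the algorithm of Section~\ref{sec:count}.

\medskip
\noindent{\bf Other Thompson groups.}
Forest diagrams and length formulas also exist for the groups $F(p)$, in which carets have $p$ children~\cite{GR}. It would be interesting to know whether their geodesics are also counted by a product formula.

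\end{document}
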